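# One jump at a time: a short analytic proof of the Marino–Menozzi–Priola stability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marino, Menozzi and Priola proved that the $L^p$ and Schauder estimates for a degenerate Ornstein–Uhlenbeck operator keep their constants when a diffusion $\operatorname{Tr}(S(t)D^2)$ is added. They used Poisson processes and asked for a purely analytic proof. We give one. The solution formula depends on the diffusion only through a time integral, and it still makes sense if that integral is allowed to jump. Adding one jump replaces the solution operator by an average of its conjugates by isometries, which cannot increase its norm. Any added diffusion is a limit of finite sums of jumps.

## 1. The theorem

Write $z=(x,y)\in\mathbb R^{d_0}\times\mathbb R^{d_1}=\mathbb R^N$, with $d_0\ge1$. Let $A$ be a real $N\times N$ matrix, and let $B=\operatorname{diag}(B_0,0)$, where $B_0$ is a symmetric $d_0\times d_0$ matrix with $\nu I\le B_0\le\nu^{-1}I$ for some $\nu>0$. Let $S(t)$, $0\le t\le T$, be symmetric, non-negative definite and integrable in $t$. Put
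$$L_t=\operatorname{Tr}\big((B+S(t))D^2\big)+\langle Az,D\rangle .$$

Let $\mathcal F$ be the class of Borel functions $f(t,z)$ on $[0,T]\times\mathbb R^N$ that are smooth in $z$, have bounded $z$-derivatives of every order $\ge0$, and vanish for $z$ outside some ball. It contains the class $B_b(0,T;C_0^\infty(\mathbb R^N))$ of [MMP1].

A *solution* of $\partial_tu=L_tu+f$, $u(0)=0$, is a bounded continuous function $u$ such that $u(t,\cdot)\in C^2$ for each $t$ and
$$u(t,z)=\int_0^t\big(L_ru(r,z)+f(r,z)\big)\,dr\qquad\text{for all }(t,z).\tag{1}$$
We also require $Du$ and $D^2u$ to be locally bounded on $[0,T]\times\mathbb R^N$. The definition in [MMP1], where $S$ is continuous, does not state this last requirement. The Appendix shows that omitting it there changes nothing.

Fix $1<p<\infty$, and let $\|\cdot\|_p$ be the norm of $L^p((0,T)\times\mathbb R^N)$. Any fixed norm may be used on matrices.

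**Theorem 1.**

**(i)** For each $f\in\mathcal F$ there is a unique solution $u_S$.

**(ii)** Let $C$ be any constant for which the unperturbed solutions ($S=0$) satisfy
$$\|D_x^2u_0\|_p\le C\|f\|_p\qquad\text{for all }f\in C_c^\infty((0,T)\times\mathbb R^N).\tag{2}$$
Then, with the same constant,
$$\|D_x^2u_S\|_p\le C\|f\|_p\qquad\text{for all }f\in\mathcal F .$$

**(iii)** If the Kalman condition $\operatorname{rank}[B,AB,\dots,A^{N-1}B]=N$ holds, then (2) holds for some finite $C=C(p,\nu,A,d_0,d_1,T)$.

For continuous $S$ this is the main theorem of Marino, Menozzi and Priola [MMP1, Theorem 1.1]. Its substance is (ii), proved in Section 2. Part (i) is routine. Part (iii) is the known estimate for the unperturbed operator, which we deduce from [BCLP]. It plays no role in the proofs of (i) and (ii).

### Earlier proofs

The idea of translating the source by a time-dependent vector and then averaging is due to Krylov [K]. He and Priola [P] used stochastic integrals with respect to a Wiener process, with the heat equation as the reference equation. Krylov and Priola [KP] replaced the Wiener process by a Poisson process and obtained a general comparison principle.

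The proof in [MMP1] follows the Poisson route. A Poisson stochastic integral adds a first difference to the equation, and another one turns it into a second difference. Uniform derivative bounds and the Arzelà–Ascoli theorem then produce one second derivative. The whole procedure is repeated $N$ times. The sequel [MMP2] treats bounded measurable $S$ by the same method.

Each of [KP], [MMP1] and [MMP2] poses the problem of finding a purely analytic proof. I know of no earlier solution.

### What is new

The new step is to enlarge the family of solution operators by letting the integrated diffusion jump. The theorem then reduces to identity (7) below, a single Gaussian integral over $\mathbb R^N$. The proof needs no stochastic process, stochastic integral, finite-difference equation or compactness argument. It treats all directions at once, and it allows integrable $S$ at no extra cost.

Identity (7) is a one-step form of Krylov's averaging, and approximating by jumps is in the spirit of Lie–Trotter splitting. Compared with the Wiener argument, the saving is that the limit is taken in an explicit formula, so no measure on paths has to be constructed. The coordinate $e^{tA}z$ used below is standard; see [DL].

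## 2. Proof of the estimate

For $f\in\mathcal F$, Fourier inversion applied to $w\mapsto f(s,e^{-sA}w)$ gives
$$f(s,z)=\int_{\mathbb R^N}e^{i\langle\xi,e^{sA}z\rangle}\tilde f(s,\xi)\,d\xi,\qquad |\tilde f(s,\xi)|\le c_m(1+|\xi|)^{-m}\quad\text{for every }m.\tag{3}$$

Call a function $G$ from $[0,T]$ to the symmetric matrices *increasing* if $G(t)-G(s)\ge0$ whenever $s\le t$. It need not be continuous. For such $G$, define
$$K_Gf(t,z)=\int_0^t\!\!\int_{\mathbb R^N}e^{i\langle\xi,e^{tA}z\rangle}\,e^{-\langle(G(t)-G(s))\xi,\xi\rangle}\,\tilde f(s,\xi)\,d\xi\,ds.\tag{4}$$
Both exponentials have modulus at most $1$, so by (3) we may differentiate in $z$ under the integral. Formula (4) is Duhamel's formula: as checked in Section 3,
$$u_S=K_{G_S}f,\qquad G_S(t)=\int_0^te^{rA}\big(B+S(r)\big)e^{rA^*}dr.\tag{5}$$

For a symmetric matrix $M\ge0$, let $\gamma_M$ be the image of the measure $(4\pi)^{-N/2}e^{-|w|^2/4}dw$ under $w\mapsto M^{1/2}w$. It has mass $1$, and
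$$\int e^{i\langle\xi,h\rangle}\,\gamma_M(dh)=e^{-\langle M\xi,\xi\rangle}.\tag{6}$$

Call an increasing function $G$ **good** if $\|D_x^2K_Gf\|_p\le C\|f\|_p$ for all $f\in\mathcal F$. We must show that $G_S$ is good.

**Step 0: $G_0$ is good.** This is hypothesis (2), extended to $\mathcal F$ by density. Given $f\in\mathcal F$, cut it off near $t=0$ and $t=T$ and mollify in $t$. This gives $f_n\in C_c^\infty((0,T)\times\mathbb R^N)$ such that $\|f_n\|_p\le\|f\|_p$, $\tilde f_n\to\tilde f$ almost everywhere, and (3) holds uniformly in $n$. By dominated convergence, $D_x^2K_{G_0}f_n\to D_x^2K_{G_0}f$ pointwise. Now apply Fatou's lemma.

**Step 1: adding one jump preserves goodness.** Let $G$ be good, let $M\ge0$, and let $\theta=\mathbf 1_{[\tau,T]}$ for some $\tau\in[0,T]$. For $h\in\mathbb R^N$, set
$$U_hf(t,z)=f\big(t,\,z+\theta(t)e^{-tA}h\big).$$
At each time this is a translation. Hence $U_h$ preserves $\mathcal F$, preserves $\|\cdot\|_p$, and commutes with $D_x^2$. We claim that
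$$\boxed{\;K_{G+\theta M}\,f=\int_{\mathbb R^N}U_hK_GU_{-h}f\;\gamma_M(dh).\;}\tag{7}$$

By (3), $U_{-h}$ multiplies $\tilde f(s,\xi)$ by $e^{-i\theta(s)\langle\xi,h\rangle}$. The outer $U_h$ multiplies the integrand of (4) by $e^{i\theta(t)\langle\xi,h\rangle}$. For $s\le t$, the number $\theta(t)-\theta(s)$ is $0$ or $1$, so (6) gives
$$\int e^{i(\theta(t)-\theta(s))\langle\xi,h\rangle}\,\gamma_M(dh)=e^{-(\theta(t)-\theta(s))\langle M\xi,\xi\rangle}.$$
This is exactly the factor that changes $G$ into $G+\theta M$ in (4). Fubini's theorem now gives (7), together with the same identity for all $z$-derivatives.

By Minkowski's inequality,
$$\|D_x^2K_{G+\theta M}f\|_p\le\int\|D_x^2K_GU_{-h}f\|_p\,\gamma_M(dh)\le C\int\|U_{-h}f\|_p\,\gamma_M(dh)=C\|f\|_p.$$
So $G+\theta M$ is good.

**Step 2: the perturbation is a limit of sums of jumps.** The function $H=G_S-G_0$ is continuous and increasing, and $H(0)=0$. Put $t_k=kT/n$ and
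$$H_n=\sum_{k=1}^n\big(H(t_k)-H(t_{k-1})\big)\mathbf 1_{[t_k,T]}.$$
Applying Step 1 $n$ times shows that $G_0+H_n$ is good. Since $H_n\to H$ pointwise, dominated convergence in (4) gives $D_x^2K_{G_0+H_n}f\to D_x^2K_{G_S}f$ pointwise. By Fatou's lemma, $G_S$ is good. This proves (ii). $\qquad\blacksquare$

## 3. Existence and uniqueness

Here we prove (i) and (5). Write $G=G_S$.

**Existence.** Fix $s$ and $\xi$, and let $E(t,z)$ be the product of the two exponentials in (4). Since $DE=ie^{tA^*}\xi\,E$, for almost every $t$ we have
$$L_tE=\big(-\langle G'(t)\xi,\xi\rangle+i\langle\xi,Ae^{tA}z\rangle\big)E=\partial_tE.$$
Therefore
$$E(t,z)=e^{i\langle\xi,e^{sA}z\rangle}+\int_s^tL_rE(r,z)\,dr.$$
Multiply by $\tilde f(s,\xi)$ and integrate over $\xi\in\mathbb R^N$ and $s\in(0,t)$. By (3) and Fubini's theorem, $K_Gf$ satisfies (1). By (3) and (4), $K_Gf$ and all its $z$-derivatives are bounded and continuous. It is real, because $\tilde f(s,-\xi)=\overline{\tilde f(s,\xi)}$.

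**Uniqueness.** Let $u$ be the difference of two solutions. The formal adjoint of $L_t$ is
$$L_t^*=\operatorname{Tr}\big((B+S(t))D^2\big)-\langle Az,D\rangle-\operatorname{Tr}A.$$
Fubini's theorem and integration by parts give
$$\int u(t)\,\phi\,dz=\int_0^t\!\!\int u(r)\,L_r^*\phi\,dz\,dr,\qquad\phi\in C_c^\infty(\mathbb R^N).\tag{8}$$
Since $u$ is bounded, (8) extends to all Schwartz functions $\phi$.

For $\psi\in C_c^\infty(\mathbb R^N)$, put
$$\Phi(t,z)=e^{t\operatorname{Tr}A}\int e^{i\langle\xi,e^{tA}z\rangle+\langle G(t)\xi,\xi\rangle}\psi(\xi)\,d\xi.$$
This function is absolutely continuous in $t$ with values in the Schwartz space. The computation above gives $\partial_t\Phi=-L_t^*\Phi$. By (8) and the product rule,
$$\int u(t)\Phi(t)\,dz=\int_0^t\!\!\int u\,\big(L_r^*\Phi+\partial_r\Phi\big)\,dz\,dr=0.$$
For fixed $t$, as $\psi$ varies, $\Phi(t)$ ranges over all functions whose Fourier transform is in $C_c^\infty$. These are dense in the Schwartz space, so $u(t)=0$. $\qquad\blacksquare$

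## 4. The unperturbed constant is finite

Assume the Kalman condition, and write $L=\operatorname{Tr}(BD^2)+\langle Az,D\rangle$. As in [MMP1], we start from the following result about the unperturbed operator.

> **[BCLP, Theorem 3].** There is $c=c(p,\nu,A,d_0,d_1)$ such that
> $$\|D_x^2w\|_{L^p(\mathbb R^{N+1})}\le c\,\|(\partial_t-L)w\|_{L^p(\mathbb R^{N+1})}$$
> for all $w\in C_c^\infty((-1,1)\times\mathbb R^N)$.

In [BCLP] the drift is written in a standard block form. An orthogonal change of the $y$-variables achieves this form: take a basis adapted to the increasing subspaces $\sum_{j\le k}\operatorname{Im}(A^jB)$.

Let $f\in C_c^\infty((0,T)\times\mathbb R^N)$, extended by zero. Define $u=K_{G_0}f$ for all $t\ge0$, and $u=0$ for $t<0$. Then $u$ is smooth and $(\partial_t-L)u=f$. Moreover, $u$ and its derivatives decay rapidly in $z$, locally uniformly in $t$.

By spatial cut-offs and time translation, the quoted estimate applies to $w=\eta(t)u$ whenever $\eta\in C_c^\infty(\mathbb R)$ is supported in an open interval of length $2$. Here $(\partial_t-L)w=\eta f+\eta'u$. Summing over a finite partition of unity on $[0,T]$ gives
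$$\|D_x^2u\|_p\le c'\big(\|f\|_p+\|u\|_{L^p((0,T+2)\times\mathbb R^N)}\big).$$

It remains to bound the last term. By (3), (4) and (6),
$$u(t,z)=\int_0^t\!\!\int f\big(s,\,e^{(t-s)A}z+e^{-sA}h\big)\,\gamma_{G_0(t)-G_0(s)}(dh)\,ds.$$
So for $0\le t\le T+2$, Minkowski's and Hölder's inequalities give
$$\|u(t)\|_{L^p(\mathbb R^N)}\le\int_0^te^{-(t-s)\operatorname{Tr}A/p}\,\|f(s)\|_{L^p(\mathbb R^N)}\,ds\le c''\|f\|_p.$$
This proves (iii) and completes the proof of Theorem 1. $\qquad\blacksquare$

## 5. Anisotropic Sobolev and Schauder estimates

The same proof gives the further stability results of [MMP1, Section 4].

Say that a seminorm is *of Hölder type* if it is translation invariant and has the form $[\phi]=\sup_{\lambda\in\Lambda}|\lambda(\phi)|$, where each $\lambda(\phi)$ is a finite linear combination of point values of $\phi$ and its derivatives. A finite sum of such seminorms is again of this type, using the functionals $\pm\lambda_1\pm\dots\pm\lambda_k$. In particular, the anisotropic Hölder–Zygmund norms $C^\gamma_{b,d}$ of [MMP1] are of Hölder type.

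**Theorem 2.** Part (ii) of Theorem 1 remains true if the estimate, in both hypothesis and conclusion, is replaced by either of the following.

**(a)** $\|\sigma(D)u\|_p\le C\|f\|_p$, where $\sigma(D)$ is a spatial Fourier multiplier whose symbol is continuous, grows at most polynomially, and takes values in a finite-dimensional normed space.

**(b)** $\sup_t[u(t)]_1\le C\sup_t[f(t)]_2$, where both seminorms are of Hölder type.

*Proof.* (a) The operator $\sigma(D)$ commutes with $U_h$ and inserts the factor $\sigma(e^{tA^*}\xi)$ in (4). By (3), Steps 0–2 hold word for word with $\sigma(D)$ in place of $D_x^2$.

(b) Both sides are invariant under $U_h$. Cutting off and mollifying in time does not increase the right side. For Step 1, apply a functional $\lambda$ from the definition of $[\cdot]_1$ to (7) at time $t$. This gives
$$|\lambda(K_{G+\theta M}f(t))|\le\int[K_GU_{-h}f(t)]_1\,\gamma_M(dh)\le C\sup_s[f(s)]_2.$$
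In Steps 0 and 2, all $z$-derivatives converge pointwise, so the bound passes to the limit for each $\lambda$ and $t$. In each step, conclude by taking the supremum over $\lambda$ and $t$. $\qquad\blacksquare$

For the anisotropic Sobolev estimate of [MMP1], split $y$ into its blocks $y_1,\dots,y_k$ and use (a) with
$$\sigma(D)=\big(\Delta_x,\ \Delta_{y_1}^{1/3},\ \dots,\ \Delta_{y_k}^{1/(2k+1)}\big)$$
and the $\ell^p$ norm on the target. For the Schauder estimate, use (b) with the norms of $C^{2+\beta}_{b,d}$ and $C^\beta_{b,d}$.

**Dimension-free estimates.** The comparison does not use the Kalman condition, so we may take $A=0$, $d_0=1$ and $B_0=1$. The unperturbed equation is then the one-dimensional heat equation, with $y$ as a parameter. By Fubini's theorem, (2) holds with the one-dimensional constant $c_p$.

Let $a(t)\ge I$ be symmetric and integrable, and take $S=a-B$. After a rotation, Theorem 1 shows that the solution of $\partial_tu=\operatorname{Tr}(a(t)D^2u)+f$, $u(0)=0$, satisfies
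$$\|\partial_\ell^2u\|_p\le c_p\|f\|_p\qquad\text{for every unit vector }\ell\in\mathbb R^N.$$
Theorem 2(b) gives the same conclusion for Hölder seminorms along lines parallel to $\ell$. So the directional estimates of [KP, Theorem 3.1] also have a purely analytic proof.

## Appendix. Solutions without local bounds on the derivatives

This appendix concerns only the wording of the uniqueness class. Local boundedness of $Du$ and $D^2u$ was used once, to obtain (8). The definition in [MMP2] includes it, but the one in [MMP1] does not. We show that, for continuous $S$, (8) holds without it.

Let $u$ be bounded and continuous, with $u(t)\in C^2$ for each $t$, and suppose that (1) holds with $f=0$. Fix an open ball $O$. For $\phi\in C_c^\infty(O)$, let $\mu_\phi(t)$ be the difference of the two sides of (8). It is continuous, and $\mu_\phi(0)=0$.

Call an open interval in $(0,T)$ *regular* if every $\mu_\phi$ is constant on it. Let $Z$ be the relatively closed set of points of $(0,T)$ that lie in no regular interval. It suffices to show that $Z$ is empty, so suppose that it is not.

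The sets
$$\{t:\ |\partial^\alpha u(t,\cdot)|\le n\text{ on }O\text{ for all }|\alpha|\le2\},\qquad n=1,2,\dots,$$
cover $[0,T]$. They are closed, because bounds on distributional derivatives survive uniform limits. By Baire's theorem, there is an open interval $J\subset(0,T)$ such that $Z\cap J$ is non-empty and lies in one of these sets. Fix $\phi$, and a ball $O'$ with $\operatorname{supp}\phi\subset O'\Subset O$.

*Claim.* There is a constant $\kappa'$ such that, for every regular interval $(a,b)$ with $a\in Z\cap J$,
$$|u(b,z_0)-u(a,z_0)|\le\kappa'(b-a)\qquad\text{for all }z_0\in\operatorname{supp}\phi.\tag{9}$$

On $(a,b)\times O$, the function $u$ is a distributional solution. The equation is invariant under $z\mapsto z+e^{-tA}h$. Hence, for a mollifier $\rho_\varepsilon$ and small $\varepsilon$, the functions $\int u(t,z+e^{-tA}h)\rho_\varepsilon(h)\,dh$ are classical solutions on $(a,b)\times O'$. They converge uniformly to $u$ on the closed cylinder, so the weak maximum principle applies to $u$ there.

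Compare $u$ with
$$q(t,z)=u(a,z_0)+\langle Du(a,z_0),z-z_0\rangle+\kappa|z-z_0|^2+\kappa'(t-a).$$
First choose $\kappa$ so large that $q\ge u$ on the parabolic boundary for every $\kappa'\ge0$. This is possible by the $C^2$ bound at time $a$ and the boundedness of $u$. Then choose $\kappa'$ so large that $\partial_tq\ge L_tq$ on the cylinder. Both choices are independent of $a$, $b$ and $z_0$. We obtain $u(b,z_0)\le q(b,z_0)$. The same argument for $-u$ completes the proof of (9).

Now let $s<t$ be points of $Z\cap J$, and let $(a_j,b_j)$ be the components of $(s,t)\setminus Z$. These intervals are regular. By (1),
$$u(t,z)-u(s,z)=\int_{Z\cap[s,t]}L_ru(r,z)\,dr+\sum_j\big(u(b_j,z)-u(a_j,z)\big).$$
For $z\in\operatorname{supp}\phi$, the integrand is bounded, and the series converges uniformly by (9). We may therefore multiply by $\phi$ and integrate term by term. Integrating by parts in the first term and using regularity in the others, we get $\mu_\phi(t)=\mu_\phi(s)$.

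Thus $\mu_\phi$ is constant on $Z\cap J$. It is also constant on each component of $J\setminus Z$, and each such component has an endpoint in $Z\cap J$. So $\mu_\phi$ is constant on $J$. Since $\phi$ was arbitrary, $J$ is regular, which contradicts $Z\cap J\ne\emptyset$. $\qquad\blacksquare$
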